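# Skyrmion on a real lattice: stability and radiative decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat a large skyrmion in a classical Heisenberg film directly on the lattice, for any finite-range exchange with a ferromagnetic ground state and weak easy-axis anisotropy. Its fate is decided by the sign of the fourth moment of the exchange constants. For one sign we prove that a metastable skyrmion exists, protected by a barrier that survives as the anisotropy vanishes, and we find its radius and energy to all orders in the inverse logarithm. For the other sign it collapses. We derive from the Landau-Lifshitz equation an equation of motion with memory, accurate to a power of the radius $R$. It implies that spin-wave emission adds $\pi/(2\ln R)$ to the dimensionless damping. At weak damping the lifetime therefore saturates at a value proportional to $R^4\ln^2R$, which we find with its coefficient.

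PACS numbers 75.10.Hk, 75.70.Ak, 75.70.Kw, 75.40.Gb

---

A skyrmion stores a bit only as long as it survives. In a continuous film it cannot unwind without a singularity, but spins on a lattice have no such protection. Which lattice ferromagnets hold a skyrmion, and how long does it live in the others? The existing analytical answers replace the lattice by a continuum, assume a rigid profile and cut off a divergent integral by hand. Here we answer both questions without these approximations.

Belavin and Polyakov (BP) [1] found the skyrmion of the continuous isotropic magnet, whose energy does not depend on its size. Abanov and Pokrovsky (AP) [2] argued that an anisotropy $\lambda$ and a fourth-order exchange $\kappa>0$ fix the radius, which they obtained with logarithmic accuracy. Imitating the lattice by a hole, they also found a lifetime roughly proportional to $R^4/\nu$, where $\nu$ is the damping. Lattice corrections were studied further in [3,4]. For nearest-neighbor exchange $\kappa$ proved to be negative, and Cai, Chudnovsky and Garanin [4] proposed an undamped lifetime proportional to $R^5$. Later simulations by Derras-Chouk, Chudnovsky and Garanin [5] favored $R^4$. They were described by adding to $\nu$ a fitted "intrinsic damping", attributed to spin waves. Stable skyrmions were found numerically for competing exchange [6,7] and in a specially designed lattice model [8].

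Rigorous results are available for chiral films [9], for a continuous fourth-order model with negative stiffness [10], and for lattice energies of Skyrme type at strong anisotropy [11]. None of them covers the Heisenberg lattice itself. We borrow the use of zero modes from AP, and the optimization of the skyrmion tail in Fourier space from [9]. Nonlocal equations for the size of a BP profile are known in the theory of blow-up of continuous fields [12].

A heuristic argument shows what to expect. The lattice adds about $\kappa/R^2$ to the BP energy, and the anisotropy adds $\lambda R^2$ times a logarithm. A minimum exists only for $\kappa>0$. For $\kappa<0$ the skyrmion precesses at a frequency above the magnon gap, so its tail is an outgoing wave with $k\sim R^{-2}$. The logarithm $\ln(1/kR)\approx\ln R$ in the equation of motion then acquires an imaginary part of magnitude $\pi/2$. This part is invisible at logarithmic accuracy, yet it acts as a damping.

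We now make this precise. Unit spins $\mathbf S(x)$ occupy an infinite planar Bravais lattice with cell area one, and

$$
H=\tfrac12D(\mathbf S)+\tfrac\lambda2\sum_x|\mathbf S_\perp|^2,\qquad
D(f)=\tfrac12\sum_{x,d}J_d\,|f(x+d)-f(x)|^2 .\tag{1}
$$

Here $\mathbf S_\perp$ is the component normal to the easy axis $\mathbf e$. The constants $J_d=J_{-d}$ have finite range and either sign. Put $\hat Jf(x)=\sum_dJ_d[f(x)-f(x+d)]$ and

$$
\omega(k)=\sum_dJ_d(1-\cos k\!\cdot\! d)=k^2+O(k^4),\qquad
\kappa=-\frac1{64}\sum_dJ_d|d|^4 .\tag{2}
$$

Any positive stiffness tensor takes this form after a linear change of coordinates and of the energy unit. The angular mean of $\omega$ is $k^2+\kappa k^4+O(k^6)$. We assume that $\omega>0$ for all $k\ne0$ in the Brillouin zone. Then $D(f)$ is comparable to $\sum|\nabla f|^2$, where $\nabla$ means a finite difference for lattice functions.

A BP profile with center $X$ and orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ is

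$$
\varphi=\frac{2\,\mathrm{Re}(Az)\,\mathbf e_1+2\,\mathrm{Im}(Az)\,\mathbf e_2+(r^2-R^2)\,\mathbf n}{R^2+r^2},\qquad A=Re^{i\psi},\tag{3}
$$

where $z$ is the complex coordinate of $x-X$ and $r=|z|$. It obeys $-\Delta\varphi=w\varphi$ with $w=|\nabla\varphi|^2=8R^2/(R^2+r^2)^2$. Its six zero modes $Y_a$ are the three spin rotations, $R\partial_R\varphi$ and $R\partial_X\varphi$.

For a function smooth on the scale $R$, Poisson's formula replaces a lattice sum by an integral with an error below any power of $1/R$. We use this freely. Taylor's formula gives

$$
\hat J\varphi=w\varphi+q,\qquad |q|\le CR/(R+r)^5 .\tag{4}
$$

The squared Fourier amplitude of $\varphi-\mathbf n$ is isotropic, and $\int w^2=64\pi/(3R^2)$. Hence only the angular mean of $\omega$ matters:

$$
\tfrac12D(\varphi)=4\pi+\frac{32\pi\kappa}{3R^2}+O(R^{-4}).\tag{5}
$$

This expansion can be differentiated with respect to the parameters.

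Write $\mathbf S=\varphi+\xi$ and define

$$
\|\xi\|_w^2=\sum w|\xi|^2,\qquad \|\xi\|^2=D(\xi)+\|\xi\|_w^2,\qquad Q(\xi)=D(\xi)-\|\xi\|_w^2 .
$$

The constraint reads $2\varphi\cdot\xi=-|\xi|^2$. Together with (4) it gives the exact identity

$$
D(\mathbf S)=D(\varphi)+Q(\xi)+2\sum q\cdot\xi,\qquad \Big|\sum q\cdot\xi\Big|\le CR^{-2}\|\xi\|_w .\tag{6}
$$

We need two inequalities, valid for every vector function $\zeta$ on the lattice when $R$ is large:

$$
|\zeta(x)|\le C\|\zeta\|\ln(R+r),\tag{7}
$$

$$
Q(\zeta)\ge c_0\|\zeta\|^2-C\sum_a\Big(\sum w\,\zeta\cdot Y_a\Big)^2-C\Big(\sum w|\zeta\cdot\varphi|\Big)^2,\qquad c_0>0.\tag{8}
$$

To prove them, interpolate $\zeta$ linearly on a periodic triangulation. By Poincaré's inequality, its means over two nested discs of comparable radii differ by at most $C\sqrt{D(\zeta)}$. A chain of $O(\ln(R+r))$ such discs joins the site $x$ to the disc $r<R$. This gives (7).

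If (8) fails, there is a sequence with $R\to\infty$, $\|\zeta\|=1$ and $\limsup Q\le0$, along which both subtracted sums tend to zero. Transfer the interpolants to the unit sphere by the conformal map $\varphi$. They are bounded in $H^1$, so a subsequence converges to some $\zeta_\infty$, weakly in $H^1$ and strongly in $L^2$. The limit is a tangent field orthogonal to the six conformal fields.

Since $D\ge0$, we have $D(\zeta)\ge2D(\zeta,f)-D(f)$ for any smooth compactly supported function $f$ of $z/R$. Passing to the limit and optimizing over $f$ gives $\liminf D(\zeta)\ge\int|\nabla\zeta_\infty|^2$. Hence $\int_{S^2}(|\nabla\zeta_\infty|^2-2|\zeta_\infty|^2)\le0$. On tangent vector harmonics of order $j\ge1$ this form has the eigenvalue $j(j+1)-2$, and the harmonics with $j=1$ are the conformal fields. Therefore $\zeta_\infty=0$. But then $Q=1-2\|\zeta\|_w^2\to1$, a contradiction.

Fix a large $R_*$ and a small $\delta_*$, both independent of $\lambda$. We call $\mathbf S$ a *skyrmion of radius $R$* if

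$$
\mathbf S=\varphi+\xi,\qquad R\ge R_*,\qquad\|\xi\|\le\delta_*,\qquad\sum w\,\xi\cdot Y_a=0 .\tag{9}
$$

No symmetry is assumed. Neighboring spins of such a state are nearly parallel, and it has the degree of $\varphi$.

The Jacobian of the six conditions in (9) is, up to a sign and $O(\|\xi\|)$, the nondegenerate Gram matrix $\sum wY_a\cdot Y_b$. Thus any state close to a BP profile has the form (9) after a small shift of the parameters. This form also persists under continuous deformations until $R=R_*$ or $\|\xi\|=\delta_*$. Equations (5), (6) and (8) give, with a smaller $c_0$,

$$
H\ge4\pi+\frac{32\pi\kappa}{3R^2}-\frac C{R^4}+c_0\|\xi\|^2+\frac\lambda2\sum|\mathbf S_\perp|^2 .\tag{10}
$$

Below, $\gamma$ is Euler's constant and $l=\lambda^{-1/2}$. The symbol $\tilde O(b)$ means $O(b)$ times a fixed power of the large logarithm, which in statics is $\ln l$.

**Theorem 1.** *Let $\kappa>0$ and let $\lambda>0$ be small. Then $H$ attains its minimum on the states (9). Every minimizer is a local minimum with respect to all square-summable perturbations. Its radius and energy are*

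$$
R=R_0\big[1+\tilde O(\lambda^{1/4})\big],\qquad R_0=\Big(\frac{8\kappa}{3\lambda L}\Big)^{1/4},\tag{11}
$$

$$
H=4\pi+8\pi\sqrt{\frac{8\kappa\lambda L}{3}}\Big(1+\frac1{4L}\Big)+\tilde O(\lambda),\tag{12}
$$

*where $L=\ln(2l/R_0)-\gamma-1$ is the large root of*

$$
L-\tfrac14\ln L=\tfrac14\ln\frac6{\kappa\lambda}-\gamma-1 .
$$

*Any continuous path from the minimizer to a uniform state crosses an energy barrier bounded below by a positive constant independent of $\lambda$.*

*Proof.* Suppose first that $R=\lambda^{-1/4}$ up to logarithmic factors. We separate the screening of the tail by setting

$$
f=\varphi_\perp-\mathbf n_\perp,\qquad\eta=-\lambda(\hat J+\lambda)^{-1}f,\qquad\sigma=f+\eta,
$$

so that $\hat J\eta=-\lambda\sigma$. Let $\theta=|\mathbf n_\perp|$ be the tilt of the profile.

With the origin at $X$, the three components of $\varphi-\mathbf n$ have the Fourier transforms $-4\pi iR^2K_1(kR)\,k_j/k$ (for $j=1,2$, at $\psi=0$) and $-4\pi R^2K_0(kR)$. The transform $F$ of $f$ therefore obeys $|F|\le C(R/k)e^{-kR/2}$. Insert this in $\hat\eta=-\lambda F/(\omega+\lambda)$, and note that the odd $K_1$ part does not contribute at $x=X$. We get

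$$
|\nabla\eta|=\tilde O(\lambda R),\qquad|\eta|=\tilde O(\lambda R)\min(R+r,l),\qquad D(\eta)=O(\lambda R^2).\tag{13}
$$

In particular $\|\eta\|_w^2=\tilde O(\lambda)$.

Put $\zeta=\xi-\eta$ and $u=\mathbf S_\perp-\sigma=\mathbf n_\perp+\zeta_\perp$. The cross terms $D(\eta,u)$ and $\lambda\sum\sigma\cdot u$ cancel, and (6) becomes

$$
2H=D(\varphi)+W+D(\zeta)-\|\zeta+\eta\|_w^2+\lambda\sum|u|^2+2\sum q\cdot\xi,\tag{14}
$$

$$
W=D(\eta)+\lambda\sum|\sigma|^2=\lambda\int\frac{\omega|F|^2}{\omega+\lambda}\frac{d^2k}{(2\pi)^2}.
$$

Replacing $\omega$ by $k^2$ changes $W$ by $\tilde O(\lambda^2R^2)$. Up to exponentially small terms, the angular mean of $|F|^2$ is $16\pi^2R^4[(1-\theta^2/2)K_1^2+\theta^2K_0^2]$. We also have

$$
\int_0^\infty\frac{p^3K_1^2(p)}{p^2+b^2}\,dp=\ln\frac2b-\gamma-\frac12+O(b^2\ln^2b).
$$

This follows from $p^2K_1^2=1+O(p^2\ln p)$ and $\int_p^\infty p'K_1^2\,dp'=\tfrac12p^2(K_0K_2-K_1^2)$. Consequently

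$$
\tfrac12[D(\varphi)+W]=4\pi+U(R)+\tilde O(\lambda+\lambda^{1/2}\theta^2),
$$

$$
U(R)=\frac{32\pi\kappa}{3R^2}+4\pi\lambda R^2\Big(\ln\frac{2l}R-\gamma-\frac12\Big).\tag{15}
$$

The function $U$ has a minimum at $R_0$, and $U(R_0)$ is the second term of (12).

For an upper bound take $\mathbf n=\mathbf e$, $R=R_0$ and $\mathbf S=(\varphi+\eta)/|\varphi+\eta|$. By (13), $|\varphi+\eta|^2-1=2\varphi_\perp\cdot\eta+|\eta|^2=\tilde O(\lambda^{1/2})$. Therefore

$$
|u|=\tilde O(\lambda^{1/2})|\sigma|,\qquad\|\xi\|_w=\tilde O(\lambda^{1/2}),\qquad
|\nabla\zeta|\le C\big[\sqrt w\,|\eta|+(|\varphi_\perp|+|\eta|)|\nabla\eta|\big].
$$

Use the pointwise bound on $\nabla\eta$ for $r<l$ and the bound on $D(\eta)$ for $r>l$. This gives $D(\zeta)=\tilde O(\lambda)$. After a small shift of parameters the trial state belongs to (9), and (14) yields $H\le4\pi+U(R_0)+\tilde O(\lambda)$.

Now take any state (9) whose energy does not exceed that of the trial state. Since $w\le8/R^2$ and $\|\xi\|_w$ is small, $\sum|\mathbf S_\perp|^2\ge c_0R^2$. Inequality (10) then forces $\|\xi\|^2=\tilde O(\lambda^{1/2})$, and $R=\lambda^{-1/4}$ up to logarithms. So (13)–(15) apply.

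Both subtracted terms in (8) are $\tilde O(\lambda)$ for $\zeta=\xi-\eta$. Hence (14) implies

$$
2H\ge8\pi+2U(R)+\tfrac12c_0\|\zeta\|^2+\lambda\sum|u|^2-\tilde O(\lambda+\lambda^{1/2}\theta^2).
$$

Averaging $\mathbf n_\perp=u-\zeta_\perp$ over $r<l$ and using (7) gives $\theta^2=\tilde O(\|\zeta\|^2+\lambda\sum|u|^2)$. The tilt term is thus absorbed, and $H\ge4\pi+U(R)-\tilde O(\lambda)$. The two bounds prove (12). They also prove (11), because $(R\partial_R)^2U\ge c_0\lambda^{1/2}$ in this range.

Along a minimizing sequence $R$ is bounded, and lattice translations keep $X$ bounded. A subsequence of the parameters and of all the spins converges. Orthogonality passes to the limit by dominated convergence, while $H$ and $\|\xi\|$ are lower semicontinuous. The minimum is therefore attained.

Finally, on the boundary $R=R_*$ or $\|\xi\|=\delta_*$, inequality (10) bounds $H-4\pi$ below by a positive constant independent of $\lambda$. So the minimizer is interior, hence a local minimum, and every path out of (9) crosses the stated barrier. ∎

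Purely ferromagnetic exchange always gives $\kappa<0$, but a modest frustration reverses the sign. Consider a triangular lattice with first- and second-neighbor constants $J_1$ and $-J_2$. Let $z_j=e^{ik\cdot d_j}$ for three nearest-neighbor vectors with zero sum. Then

$$
\omega=J_1\sum_j|z_j-1|^2-J_2\sum_{i<j}|z_i-z_j|^2\ge(J_1-3J_2)\sum_j|z_j-1|^2,
$$

and $\kappa\propto9J_2-J_1$. The skyrmion exists for $1/9<J_2/J_1<1/3$. Thus the condition $J_2>J_1/3$ quoted in [13] is not necessary.

On a square lattice with diagonal exchange $-J_2$ the window is $1/4<J_2/J_1<1/2$. There the quartic part of $\omega$ is negative along the axes. The fourth-order continuum energy is unbounded below, yet the lattice skyrmion is stable.

We turn to the dynamics. Let $\mathbf h$ be the part of $\hat J\mathbf S+\lambda\mathbf S_\perp$ normal to $\mathbf S$. The Landau-Lifshitz equation is

$$
\dot{\mathbf S}=-g\,\mathbf S\times\mathbf h-\nu\mathbf h,\qquad c\equiv\nu+ig .\tag{16}
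$$

For finite $H$ it is an ordinary differential equation in $\mathbf S(0)+\ell^2$. It has a global solution, and $\dot H=-\nu|\mathbf h|_2^2$, where $|\cdot|_2$ is the $\ell^2$ norm.

Fix $g>0$ and an arbitrarily large $M$. The initial state is a skyrmion of radius $\rho\to\infty$. The large logarithm is now $\Lambda=\ln\rho$, and the precession time scale is $\tau=\rho^4\Lambda$. We assume

$$
\Lambda^{-M}\le\nu\le M,\quad0\le\lambda\tau\le M,\quad\lambda\sum|\mathbf S_\perp(0)|^2\le\frac M{\rho^2},\quad\rho^2\|\xi(0)\|^2=o(1+\nu\Lambda).\tag{17}
$$

The last condition limits the spin waves present initially. The BP state qualifies when $\lambda=0$. So does the trial state above, built with radius $\rho$, when $\lambda\tau\sim1$. We define $\psi(t)$ by transporting the frame without rotation about $\mathbf n$.

**Theorem 2.** *Let $\kappa\ne0$, assume (17), and let $t\le T=M\tau/(\nu+1/\Lambda)$.*

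*(a) There is $\beta>0$ such that, as long as $\rho/M\le R\le M\rho$,*

$$
\int_0^te^{c\lambda t'}\Big\{\Big[\ln\frac{4c(t-t')}{R^2}-\gamma-1\Big](\dot A+c\lambda A)-c\lambda A-\frac{16c\kappa A}{3R^4}\Big\}dt'=I(t)+O(\rho^{1-\beta}).\tag{18}
$$

*Here $A$ and $R$ are taken at time $t'$. The source*

$$
I(t)=\frac1{2\pi}\int\frac{\xi_+}{z}\,e^{-r^2/4ct}\,d^2x
$$

*depends only on the initial state, through the interpolant $\xi_+$ of $\xi(0)\cdot(\mathbf e_1+i\mathbf e_2)$.*

*(b) Uniformly in $t$, as long as the right side stays above $\rho^4/M$,*

$$
R^4(t)=\rho^4e^{-4\nu\lambda t}+\frac{8\kappa\nu_*}{3\nu\lambda\Lambda}\big(1-e^{-4\nu\lambda t}\big)+o(\rho^4),\tag{19}
$$

*with the obvious limit at $\lambda=0$. The effective damping is*

$$
\nu_*=\nu\quad(\kappa>0),\qquad\nu_*=\nu+\frac{\pi g}{2\ln\rho}\quad(\kappa<0).\tag{20}
$$

*Proof of (a).* The energy decreases, so (6) and (10) give $\|\xi\|^2+\lambda\sum|\mathbf S_\perp|^2=\tilde O(\rho^{-2})$. In particular the form (9) persists. The total loss of energy is $\tilde O(\rho^{-2})$ as well.

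Write $\dot\varphi=\sum v_aY_a$. Differentiating the orthogonality conditions gives $|v|\le C|\mathbf h|_2/\rho$. Since $T=\tilde O(\rho^4)$ and $1/\nu=\tilde O(1)$,

$$
\int|\mathbf h|_2\,dt=\tilde O(\rho),\qquad\int|v|\,dt=\tilde O(1),\qquad\int|\dot A|^2dt=\tilde O(\rho^{-2}).\tag{21}
$$

Averaging $\mathbf n_\perp=\mathbf S_\perp-\xi_\perp-(\varphi-\mathbf n)_\perp$ over $r<\rho^2$ also gives $\lambda\theta^2=\tilde O(\rho^{-6})$.

Let $V$ be a test field with $V\cdot\varphi=0$, negligible for $r>\rho^3$. Then $\mathbf S\cdot V=\xi\cdot V$. Moreover

$$
\mathbf S\cdot\hat J\mathbf S=\tfrac12\sum_dJ_d|\mathbf S(x+d)-\mathbf S(x)|^2=w+\varphi\cdot q+O(\sqrt w\,|\nabla\xi|+|\nabla\xi|^2).
$$

With (4) and (7) this gives

$$
\sum\mathbf h\cdot V=\sum q\cdot V+\sum\xi\cdot(\hat J-w)V+\lambda\sum G\cdot V+\sup|V|\;\tilde O\Big(\frac{\|\xi\|_w}\rho+\frac1{\rho^3}\Big),\tag{22}
$$

where $G=(\mathbf e\cdot\mathbf S)^2\mathbf S-(\mathbf e\cdot\mathbf S)\mathbf e$.

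The energy bound on $\|\xi\|_w$ is too weak to neglect the last term, so we first improve it. Let $V_j$ be a normalized tangent vector harmonic of order $2\le j\le N$, pulled back by $\varphi$. The tangent part of $(-\Delta-w)V_j$ is $\tfrac12[j(j+1)-2]wV_j$. The normal part is $O(N^Cw)$ and multiplies $\xi\cdot\varphi=-|\xi|^2/2$.

Subtract from $V_j$ the rotational zero mode with the same value at infinity, and cut the result off smoothly at $r\sim\rho^2$. The resulting field satisfies $|\nabla^iV|\le N^CR/(R+r)^{1+i}$ for $i\le4$, and $|V|_2=N^C\tilde O(\rho)$. Insert it in (22), estimating the anisotropy term by $\lambda|\mathbf S_\perp|_2|V|_2$. Every term on the right except $\sum w\,\xi\cdot V_j$ is $N^C\tilde O(\rho^{-2})$. Therefore

$$
\Big|\sum w\,\xi\cdot V_j\Big|\le N^C\,\tilde O\big(\rho|\mathbf h|_2+\rho^{-2}\big).
$$

The harmonics $j=1$ are removed by (9). Those with $j>N$ contribute $O(\|\xi\|/N)$ to $\|\xi\|_w$. The normal component of $\xi$ and the interpolation errors contribute $\tilde O(\rho^{-2})$. Choosing $N$ as a small power of $\rho$ and using (21), we obtain, for some small $\beta>0$,

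$$
\int\|\xi\|_w\,dt=O(\rho^{3-2\beta}).\tag{23}
$$

Now consider the complex zero mode $E=\partial\varphi/\partial\,\mathrm{Re}A+i\,\partial\varphi/\partial\,\mathrm{Im}A$. From (3),

$$
E\times\varphi=iE,\qquad\tfrac12|E|^2=\frac{4r^2}{(R^2+r^2)^2},\qquad
E=\frac{2\bar z(\mathbf e_1+i\mathbf e_2)}{\rho^2+r^2}+O\Big(\frac R{(R+r)^2}\Big).
$$

This mode is not square summable. In place of an arbitrary cutoff we use the one dictated by spin-wave propagation. For fixed $t$ put

$$
Z=\chi E,\qquad\chi=e^{-r^2/4cs},\qquad s=t-t'+\rho^3 .
$$

It satisfies $\partial_{t'}\chi=-c(\chi''-\chi'/r)$, where primes on $\chi$ denote radial derivatives. The field $Z$ is negligible beyond $r=\tilde O(\sqrt s)$, and $|\nabla^iZ|=\tilde O((R+r)^{-1-i})$. We evaluate

$$
\frac d{dt'}\sum\xi\cdot Z=\sum\xi\cdot\dot Z-\sum\dot\varphi\cdot Z+\sum\dot{\mathbf S}\cdot Z
$$

term by term. The sign $\simeq$ means equality up to a remainder whose absolute value has time integral $O(\rho^{1-\beta})$.

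(i) The motion of the parameters contributes to $\dot Z$ a term $|v|\tilde O(R/(R+r)^2)$ and a term $O(|v|/(R+r))$ directed along $\mathbf n$. The constraint gives $\mathbf n\cdot\xi=O(|\xi|^2+|\xi|R/(R+r))$. Both terms therefore contribute $\tilde O(|v|)$, and

$$
\sum\xi\cdot\dot Z\simeq-c\sum(\chi''-\chi'/r)\,\xi\cdot E .
$$

(ii) Translations and tilts drop out of $\sum\dot\varphi\cdot Z$ on angular integration. What remains is

$$
\tfrac12\dot A\sum\chi|E|^2\simeq4\pi\mathcal L\dot A,\qquad\mathcal L=\ln\frac{4cs}{R^2}-\gamma-1 .
$$

Here we used $\int_0^\infty y(1+y)^{-2}e^{-by}dy=-\ln b-\gamma-1+O(b\ln b)$.

(iii) Equation (16) gives $\dot{\mathbf S}\cdot Z=-c\,\mathbf h\cdot Z-g\,\mathbf h\cdot(Z\times\xi)$. Since $|Z\times\xi|_2=\tilde O(1/\rho)$, we have $\sum\dot{\mathbf S}\cdot Z\simeq-c\sum\mathbf h\cdot Z$. We apply (22) with $V=Z$. Its last term is negligible by (23), because $\sup|Z|=O(1/\rho)$. Three terms remain.

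(iv) Replacing $\chi$ by one in $\sum q\cdot Z$ costs $O(1/\rho s)$. The derivative of (5) then gives $\sum q\cdot Z\simeq-64\pi\kappa A/(3R^4)$.

(v) In $\sum\xi\cdot(\hat J-w)Z$, replacing $\hat J$ by $-\Delta$ costs $\tilde O(\rho^{-4})$. The field $(-\Delta-w)E$ is parallel to $\varphi$ and of size $O(w/R)$, so it contributes $O(\|\xi\|_w^2/\rho)$. The derivatives of $\chi$ give

$$
-(\chi''-\chi'/r)E-2\chi'(\partial_rE+E/r).
$$

The second part contributes $\tilde O(1/s)$, since $|r\partial_rE+E|\le CR/(R+r)^2$. The first part, multiplied by $-c$, cancels (i).

(vi) Choose the sign of $\mathbf e$ so that $\mathbf e\cdot\mathbf n\ge0$. Expanding $G$ about $\mathbf e=\mathbf n$, $\mathbf S=\varphi$, we find

$$
G=(\mathbf n\cdot\varphi)R\partial_R\varphi+\xi-(\mathbf e-\mathbf n)+\mathbf n\,O(b)+O\Big(\frac{bR}{R+r}+b^2\Big),\qquad b=|\xi|+\theta .
$$

The leading part of $E$ is odd in $z$ and normal to $\mathbf n$. Hence the last three terms contribute $\tilde O(\rho^{-4})$ to $\lambda\sum G\cdot Z$. Using $\int_0^\infty2y(1+y)^{-3}dy=1$, we get

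$$
\lambda\sum G\cdot Z\simeq4\pi\lambda(\mathcal L-1)A+\lambda\sum\xi\cdot Z .
$$

Collecting these results,

$$
\frac d{dt'}\Big(e^{c\lambda t'}\sum\xi\cdot Z\Big)\simeq-4\pi e^{c\lambda t'}\Big\{\mathcal L(\dot A+c\lambda A)-c\lambda A-\frac{16c\kappa A}{3R^4}\Big\}.
$$

Integrate from $0$ to $t$. The upper boundary term is $\tilde O(\rho^{1/2})$, because there $s=\rho^3$. The lower one is $4\pi I(t+\rho^3)+\tilde O(1)$.

It remains to remove the shift $\rho^3$. Integration by parts gives $\dot I=(2t)^{-1}\int_0^\infty f_0(y)e^{-y/4ct}dy$, where $f_0(y)$ is the mean of $\partial_z\xi_+$ on the circle $r^2=y$. The Laplace transform along any ray in the right half-plane has $L^2$ norm at most $\sqrt{2\pi}$. Indeed, its Mellin multiplier has squared modulus $\pi e^{2\vartheta p}/\cosh\pi p$ with $|\vartheta|\le\pi/2$. Passing to the variable $1/4t$, we obtain, uniformly in $\nu$,

$$
\int_0^\infty|\dot I|^2dt\le C\,D(\xi(0)).\tag{24}
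$$

By (21), (24) and the Schwarz inequality, removing the shift from $I$ and from $\mathcal L$ costs $\tilde O(\rho^{1/2})$. This proves (18). ∎

As a check, put $\dot A=0$ in (18), divide by $e^{c\lambda t}$ and let $t\to\infty$ formally. The result is exactly the equation for $R_0$ in Theorem 1, including the constant $-\gamma-1$.

*Proof of (b).* Measure time in units of $\tau$ and write $\lambda$ for $\lambda\tau$. Then $T=O(\Lambda)$ and $\nu T=O(1)$. Put

$$
a=e^{c\lambda t}A/\rho,\qquad\Omega=\frac{8\kappa\rho^4}{3R^4},\qquad\mu=\ln\frac{4\Lambda\rho^2}{R^2}-\gamma-1 .
$$

Both $\Omega$ and $\mu=O(\ln\Lambda)$ are real. Equation (18) becomes

$$
\int_0^t\big\{[2\Lambda+\ln c+\mu+\ln(t-t')]\,\dot a-c(\lambda+2\Lambda\Omega)a\big\}dt'=I/\rho+O(\rho^{-\beta}).
$$

By (21), $\|\dot a\|_{L^2}\le\Lambda^C$. So $a$, $\mu$ and $\Omega$ are Hölder continuous with exponent $1/2$ and constant $\Lambda^C$.

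Let $\delta$ be a sufficiently high power of $1/\Lambda$. Replace $\ln(t-t')$ by $\ln(t-t'+\delta^4)$, at a cost $\delta^2\Lambda^C$, and take the difference quotient between $t-\delta$ and $t$. Let $\alpha(t)$ be the mean of $a$ over $[t-\delta,t]$, with $a=a(0)$ at negative times. Averaging commutes with the convolution. Commuting it with $\mu$ and $\Omega$, and expressing $\Omega$ through $\alpha$, costs $\delta^{1/2}\Lambda^C$ in $L^1$. We obtain

$$
(2\Lambda+\ln c+\mu+\mathcal K)\dot\alpha=c(\lambda+2\Lambda\Omega)\alpha+o_1(\Lambda),
$$

$$
\mathcal Ky(t)=y(t)\ln\delta^4+\int_0^t\frac{y(t-s)}{s+\delta^4}\,ds .
$$

The subscript 1 indicates an estimate in $L^1$ over the whole time interval. The source is $o_1(\Lambda)$ because (24) bounds its $L^1$ norm by $C\Lambda\rho\|\xi(0)\|/\sqrt{1+\nu\Lambda}$.

The operator $\ln c+\mu+\mathcal K$ has norm $O(\ln\Lambda)$ on $L^1$. One iteration therefore gives, with $y=c\Omega\alpha$,

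$$
\dot\alpha=y+\frac1{2\Lambda}\big[c\lambda\alpha-(\ln c+\mu+\mathcal K)y\big]+o_1(1).\tag{25}
$$

In particular $\dot\alpha-y=O_1(\ln\Lambda)$. Since $\nu T=O(1)$, it follows that

$$
\varepsilon\equiv|\dot\Omega|+|\dot y-ig\Omega y|=O_1(\ln\Lambda).
$$

Thus $y$ is nearly monochromatic, and we can evaluate $\mathcal Ky$. Split the integral at $s_1=\Lambda^{1/3}$. For $s<s_1$,

$$
|y(t-s)-y(t)e^{-ig\Omega(t)s}|\le C(1+s)\int_{t-s}^t\varepsilon\,dt',
$$

which produces an error $O_1(s_1^2\ln\Lambda)$. For $s>s_1$, write $y=\frac d{dt}(y/ig\Omega)+O(\varepsilon)$ and integrate by parts. This part is $O_1(T/s_1+\ln^2\Lambda)$. The initial interval $t<s_1$ contributes $O_1(s_1\ln\Lambda)$. The exponential integral now gives

$$
\mathcal Ky=-[\gamma+\ln(ig\Omega)]\,y+o_1(\Lambda).\tag{26}
$$

Insert (26) in (25), divide by $\alpha$ and take the real part. The imaginary part of $\ln c-\ln(ig\Omega)$ is $O(\nu)$ if $\kappa>0$, and $\pi+O(\nu)$ if $\kappa<0$. The term containing this $\pi$ equals $\pi g\Omega/2\Lambda$. All other corrections are $O(\nu\ln\Lambda/\Lambda)$, hence $o_1(1)$. Therefore

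$$
\ln\frac{R(t)}\rho=\int_0^t(\nu_*\Omega-\nu\lambda)\,dt'+o(1).
$$

Since $\nu_*T=O(1)$, Gronwall's inequality shows that $R$ follows the solution of this equation without the error term. In the original units that equation is linear,

$$
\frac{dR^4}{dt}=-4\nu\lambda R^4+\frac{32\kappa\nu_*}{3\Lambda},
$$

and its solution is (19). Applying (a) with a larger $M$, we see that $R$ cannot leave the range required there while the right side of (19) exceeds $\rho^4/M$. ∎

For $\kappa>0$ and fixed $\nu$, equation (19) proves the relaxation law of AP for the lattice. For $\kappa<0$ it shows that none of the states (17) is stationary. The radius falls to $o(\rho)$ at the time

$$
t_c=\frac{1+o(1)}{4\nu\lambda}\ln\Big(1+\frac{3\nu\lambda\rho^4\ln\rho}{8|\kappa|\nu_*}\Big).\tag{27}
$$

The nearest-neighbor square lattice has $\kappa=-1/16$. Restoring the exchange constant $J$, we find at $\lambda=0$

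$$
t_c\sim\frac{3\rho^4\ln\rho}{2J\,[\nu+\pi g/(2\ln\rho)]},\qquad\text{and so}\qquad
t_c\sim\frac{3\rho^4\ln^2\rho}{\pi gJ}\quad\text{for }\nu\ll\frac g{\ln\rho}.\tag{28}
$$

In conclusion, we have shown that one number, $\sum_dJ_d|d|^4$, decides the fate of a large skyrmion on a Heisenberg lattice. If it is negative, weak anisotropy produces a metastable skyrmion, whose radius and energy (11), (12) are now known with power-law accuracy. If it is positive, the skyrmion radiates and shrinks.

The $1/\nu$ growth of the lifetime predicted in [2] stops at $\nu\sim g/\ln R$. The saturated lifetime is proportional to $R^4\ln^2R$ rather than $R^5$. Equation (20) derives the intrinsic damping that was fitted in [5], where it was about $0.4$ for small skyrmions, and shows that it decreases as $\pi/(2\ln R)$.

Our proof allows $\nu$ to be as small as any power of $1/\ln R$, but it does not include $\nu=0$ itself. Nor does it cover $\kappa=0$ or the last stage of the collapse, at $R\ll\rho$. The limit (28) is approached only logarithmically, so quantitative comparisons should use (18).

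---

[1] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[2] Ar. Abanov and V. L. Pokrovsky, Phys. Rev. B **58**, R8889 (1998).

[3] B. A. Ivanov, A. Yu. Merkulov, V. A. Stephanovich and C. E. Zaspel, Phys. Rev. B **74**, 224422 (2006).

[4] L. Cai, E. M. Chudnovsky and D. A. Garanin, Phys. Rev. B **86**, 024429 (2012).

[5] A. Derras-Chouk, E. M. Chudnovsky and D. A. Garanin, arXiv:2203.05342.

[6] A. O. Leonov and M. Mostovoy, Nat. Commun. **6**, 8275 (2015).

[7] Y. A. Kharkov, O. P. Sushkov and M. Mostovoy, arXiv:1703.09173.

[8] R. S. Ward, Lett. Math. Phys. **35**, 385 (1995).

[9] A. Bernand-Mantel, C. B. Muratov and T. M. Simon, Arch. Ration. Mech. Anal. **239**, 219 (2021).

[10] X. Li, arXiv:2609.08255.

[11] L. Briani, M. Cicalese and L. Kreutz, *Energy concentration in a two-dimensional magnetic skyrmion model: variational analysis of lattice and continuum theories* (2026).

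[12] J. Dávila, M. del Pino and J. Wei, Invent. Math. **219**, 345 (2020); J. Wei, Q. Zhang and Y. Zhou, *Finite-time singularity formations for the Landau-Lifshitz-Gilbert equation in dimension two*, preprint (2022).

[13] B. Heil, A. Rosch and J. Masell, arXiv:1907.12174.
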